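\documentclass[aps,pra]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\U}{\mathcal U}
\newcommand{\G}{\mathcal G}
\newcommand{\Lp}{\mathcal L}
\newcommand{\Nb}{\mathcal N}

\begin{document}

\title{Absence of quantum integrability in the higher-spin XX central spin problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A central spin $s$ coupled to a bath by XX exchange of arbitrary strengths is integrable for $s=1/2$ and $s=1$. It has been conjectured to be integrable for every $s$. We show that the conjecture fails for each $s\ge 3/2$. Treating the detuning as a parameter, we count the commuting partners that are polynomial in this parameter and in the spin operators. The number of independent partners of a given order is bounded independently of the size of the bath, and each partner is algebraically dependent on the Hamiltonian, the magnetization and the Casimir operators. For any bath of at least eight spins, spin-$1/2$ baths included, we also show that the Gaudin charges present at large detuning have no continuation to exact partners that is continuous in the couplings. Finally, we find all polynomial commuting partners of the Tavis-Cummings model with arbitrary level splittings and almost any unequal couplings. They are all trivial.
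\end{abstract}

\maketitle

\section{Introduction}

Central spin models describe one degree of freedom that exchanges excitations with a bath, as happens in quantum dots, defect centers and optical cavities, see e.g. \cite{Tang} and references therein. For XX exchange the Hamiltonian is
\begin{equation}
H(\omega)=\omega\,(S_0^z+s)+S_0^-E+S_0^+F,\qquad E=\sum_{j=1}^N g_je_j,\quad F=\sum_{j=1}^N g_jf_j .
\label{H}
\end{equation}
Here $S_0$ is a spin $s$, and $e_j,f_j,z_j$ stand for the components $S_j^+,S_j^-,S_j^z$ of the $j$th bath spin, whose size $s_j$ is arbitrary. We take the couplings $g_j$ to be positive and distinct. The magnetization $M=S_0^z+s+\sum_j z_j$ and the Casimir operators $C_j$ of the bath spins commute with $H$.

Villazon, Chandran and Claeys found $N$ commuting charges for $s=1/2$ \cite{Villazon}. Tang, Long, Polkovnikov, Chandran and Claeys did the same for $s=1$ \cite{Tang}. Both cases remain integrable in a tilted field \cite{Dimo,DeNadai}, while for larger $s$ only special eigenstates are known \cite{Wu}. The authors of \cite{Tang} conjectured that the model is integrable for every $s$. Their evidence was Poisson level statistics for $s=3/2$, the integrability of the effective Hamiltonian at large $\omega$, and simulations of the classical limit.

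In this paper we disprove the conjecture for all $s\ge3/2$. We use the approach of Patra and Yuzbashyan \cite{PY}, which builds on \cite{Owusu,YS}. A Hamiltonian linear in a parameter is tested by solving for its commuting partners polynomial in that parameter, and comparing their number with the number of trivial ones. In \cite{PY} this test reveals the integrability of the solvable multistate Landau-Zener models. That paper also describes how the solution for a spin $1/2$ in a classical field passes to its higher-spin descendants. The conjecture of \cite{Tang} asks for a similar descent when the field is produced by a quantum bath.

By a \emph{commuting partner} of \eqref{H} we mean a polynomial in $\omega$ and the spin operators that commutes with $H$ and $M$ for all sizes of the bath spins. Polynomials in $\omega,C_1,\dots,C_N$ will be called \emph{scalars}. A partner has \emph{order at most $k$} if it is a combination, with scalar coefficients, of central spin operators multiplied by at most $k$ bath spin operators. The known charges are commuting partners in this sense. There are $N$ of them, of order 2 for $s=1/2$ and of order 3 for $s=1$. Our main result is the following.

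\medskip\noindent
(I) \emph{Let $s\ge 3/2$ and $N\ge2$. At most}
\begin{equation}
d(k)=\tfrac12(2s+1)(k+1)(k+2)
\label{bound}
\end{equation}
\emph{commuting partners of order at most $k$ are linearly independent over the scalars, however large $N$ is. Every commuting partner is algebraically dependent on $H$, $M$ and the scalars.}
\medskip

The bound carries over to finite matrices. For each $k$ it holds for all numerical values of $\omega$ and of the bath spins with $2s_j>k$, outside the zero set of a nonzero polynomial. This leaves out small bath spins, for which we prove a separate statement. At large $\omega$ the states with $S_0^z=-s$ are governed by the Gaudin Hamiltonian $EF$, whose charges $R_j(1)$ are recalled in Section~\ref{sec:rev}. For $s\le1$ these charges are, up to sign, the leading terms of the exact partners.

\medskip\noindent
(II) \emph{Let $s\ge3/2$, $N\ge 8$, and let the sizes $s_j\ge1/2$ be arbitrary. There is no matrix $Q=\sum_{r=0}^p\omega^rQ^{(r)}$ commuting with $H$ and $M$ whose coefficients are continuous on the set of distinct positive couplings and whose top coefficient $Q^{(p)}$ has the block $R_j(1)$ at $S_0^z=-s$.}
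\medskip

No restriction is placed here on the number of spins that $Q$ couples.

Next we turn to the Tavis-Cummings model \cite{TC}, in which the central spin is replaced by an oscillator,
\begin{equation}
H_{TC}=\omega\,a^\dagger a+\sum_j\Delta_jz_j+aE+a^\dagger F,\qquad M=a^\dagger a+\sum_jz_j .
\label{TC}
\end{equation}
Its one-excitation sector is the equal slope model of \cite{PY}, with $\omega$ in place of time. The full model is integrable for equal couplings \cite{Gaudin}. For equal $\Delta_j$ and unequal couplings the two-excitation sector was solved in \cite{WPC}, and it was suggested in \cite{Tang} that the full model is integrable as well.

\medskip\noindent
(III) \emph{Let $N\ge2$ and $0<g_1<\dots<g_N$, and suppose that $g_N/2$ is not an integer linear combination of the $g_j$. For any $\omega$ and $\Delta_j$, a polynomial in $a$, $a^\dagger$ and the spin operators that commutes with $H_{TC}$ and $M$ for all sizes of the spins is a polynomial in $H_{TC}$, $M$ and the $C_j$.}
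\medskip

The condition on the couplings holds outside a set of measure zero.

Absence of conserved quantities has been proved for many lattice models by the method of Shiraishi \cite{Shiraishi}. That method relies on spatial locality, which \eqref{H} and \eqref{TC} lack. We use instead Poincar\'e's perturbative obstruction. We detect it by a residue in complex time, an idea from classical mechanics associated with Ziglin \cite{Ziglin}.

Section~\ref{sec:rev} collects the facts about Gaudin Hamiltonians that we need. In Section~\ref{sec:three} we examine the three-excitation sector and prove (II). Section~\ref{sec:gaudin} determines the partners of a Gaudin Hamiltonian and exhibits a perturbation that destroys them. Statements (I) and (III) are proved in Sections~\ref{sec:xx} and \ref{sec:tc}.

\section{Gaudin Hamiltonians: short review}
\label{sec:rev}

The bath operators obey $[z_j,e_j]=e_j$, $[z_j,f_j]=-f_j$, $[e_j,f_j]=2z_j$, and $C_j=z_j^2+\frac12(e_jf_j+f_je_j)$. Put $u_j=g_j^2$ and
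\[
E_k=\sum_jg_j^ke_j,\quad F_k=\sum_jg_j^kf_j,\quad Z_k=\sum_jg_j^kz_j,\quad Z=Z_2,\quad W=E_3F+F_3E .
\]
Then
\begin{equation}
[E,F]=2Z,\quad [Z,E]=E_3,\quad [Z,F]=-F_3,\quad [E_3,F]=[E,F_3]=2Z_4 .
\label{comm}
\end{equation}

The following facts are standard \cite{Gaudin,Ibanez}. We use the normalization of Sections 3 and 4 of \cite{Tang}. For each $\kappa$ the operators
\begin{equation}
R_j(\kappa)=\kappa z_j+\frac{e_jf_j+f_je_j}{2}+\sum_{k\ne j}\frac{g_jg_k(e_jf_k+f_je_k)+2u_kz_jz_k}{u_j-u_k}
\label{R}
\end{equation}
commute with each other and with $Z_0$, and $R_j(1)E=ER_j(-1)$. Direct summation gives
\begin{equation}
\sum_ju_jR_j(\kappa)=h_\kappa\equiv\frac{1+\kappa}{2}EF+\frac{1-\kappa}{2}FE,\qquad
\sum_ju_j^2R_j(\kappa)=W+Z^2+\kappa Z_4-\sum_ju_j^2C_j .
\label{sums}
\end{equation}
Let $\ket0$ be the bath state with all spins down, and define
\[
B(v)=\sum_j\frac{g_je_j}{u_j-v},\qquad S(v)=\sum_j\frac{s_ju_j}{u_j-v}.
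\]
The state $\psi=B(v)B(w)\ket0$ is a common eigenvector of the $R_j(\kappa)$ provided that
\begin{equation}
S(v)+\frac{w}{v-w}=S(w)+\frac{v}{w-v}=\frac{1-\kappa}{2}.
\label{bethe}
\end{equation}
Up to terms independent of $v$ and $w$, the eigenvalue of $R_j(\kappa)$ is $-2s_j[v/(u_j-v)+w/(u_j-w)]$. The eigenvalue of $h_\kappa$ is $(1-\kappa)(\sum_js_ju_j-v-w)$.

We label the levels of the central spin by $n=S_0^z+s$ and use the basis $(S_0^+)^n\ket{-s}$. A state is then a column $\chi=(\chi_0,\dots,\chi_{2s})$, and
\begin{equation}
(H\chi)_n=n\omega\chi_n+F\chi_{n-1}+\beta_{n+1}E\chi_{n+1},\qquad \beta_n=n(2s+1-n).
\label{ladder}
\end{equation}
The assumption $s\ge3/2$ will enter only through $\beta_2\beta_3\neq0$.

Finally, let $\U$ be the algebra generated by the $e_j,f_j,z_j$ subject only to their commutation relations, and let $\U_0$ consist of its elements that commute with $Z_0$. The \emph{symbol} of an element of $\U$ is its part of highest degree, regarded as a polynomial in commuting variables. Products become products of symbols, so $\U$ has no zero divisors. Commutators become Poisson brackets at leading order. Products over $j$ of the monomials
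\begin{equation}
e_j^bz_j^a\quad(a,b\ge0),\qquad f_j^bz_j^a\quad(a\ge0,\ b\ge1)
\label{basis}
\end{equation}
form a basis of $\U$ over the polynomials in $C_1,\dots,C_N$.

\section{Three-excitation sector}
\label{sec:three}

Here we prove (II). After relabeling the spins we may take $j=1$. The idea is to produce a level crossing in the model truncated to three levels, and to see what the fourth level does to it.

Consider states for which $M$ exceeds its minimum by three. Their components are $\chi_0,\dots,\chi_3$, with $\chi_3$ proportional to $\ket0$. Put $\ve=\omega^{-2}$ and write the energy as $\lambda=-\beta_1\mu/\omega$ with $\mu>0$. By \eqref{ladder}, the equation $H\chi=\lambda\chi$ is equivalent to
\begin{equation}
\chi_0=\frac{\beta_1E\chi_1}{\lambda},\quad
\chi_2=\frac{F\chi_1+\beta_3E\chi_3}{\lambda-2\omega},\quad
(\lambda-3\omega)\chi_3=F\chi_2,\quad
\Lp(\mu)\chi_1+\beta_3\alpha E^2\chi_3=0,
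\label{eig}
\end{equation}
where
\begin{equation}
\Lp(\mu)=FE+\alpha EF-\mu-\ve\beta_1\mu^2=(1+\alpha)h_\kappa-\mu-\ve\beta_1\mu^2,\qquad
\alpha=\frac{\ve\beta_2\mu}{2+\ve\beta_1\mu},\quad\kappa=\frac{\alpha-1}{\alpha+1}.
\label{pencil}
\end{equation}
Without $\chi_3$ this is an eigenvalue problem for a Gaudin Hamiltonian. That reduction is the basis of the solutions in \cite{Tang,WPC}.

\subsection{A level crossing}

Choose $u_{2a-1}=c_a$ and $u_{2a}=c_a+\eta$ for $a=1,\dots,4$, where $(c_1,c_2,c_3)=(1,2,4)$ and $c_4$ is close to 5. Fix the remaining $u_j$ at distinct values above 6, and let $\kappa$ be close to $-1$. For a rapidity of the form $c_a+\eta\theta$, the corresponding equation in \eqref{bethe}, multiplied by $\eta/c_a$, reads
\[
\frac{s_{2a}}{1-\theta}-\frac{s_{2a-1}}{\theta}+O(\eta)=0 .
\]
At $\eta=0$ it has a simple root in $(0,1)$. By the implicit function theorem there is a Bethe state $\psi$ with real rapidities near $c_1$ and $c_4$, and another one, $\psi'$, with real rapidities near $c_2$ and $c_3$. Both depend smoothly on $\kappa$ and $c_4$.

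Their eigenvalues of $h_\kappa$ differ by $(\kappa-1)[c_4-5+O(\eta)]$. Fix a small $\eta>0$. The two eigenvalues then coincide along a smooth curve $c_4=c_4(\kappa)$. The common value $\mu_0(\kappa)$ is positive, since $\sum_js_ju_j\ge c_1+c_2+c_3+c_4$. On the other hand, the eigenvalues $r$ and $r'$ of $R_1(\kappa)$ differ by a quantity of order $1/\eta$, so $r\ne r'$.

For large $\omega$ the equation $(1+\alpha)\mu_0(\kappa)=\mu+\ve\beta_1\mu^2$ has a solution $\mu$ that tends to $\mu_0(-1)$. With this $\mu$ and with $c_4=c_4(\kappa)$ we have
\begin{equation}
\Lp(\mu)\psi=\Lp(\mu)\psi'=0 .
\label{null}
\end{equation}

\subsection{The fourth level}

The operator $[F,B(v)]=-2\sum_ju_jz_j/(u_j-v)$ acts on $\ket0$ as $2S(v)$, and its commutator with $B(w)$ is $-2[vB(v)-wB(w)]/(v-w)$. Together with \eqref{bethe} this gives
\begin{equation}
F\psi=(1-\kappa)[B(v)+B(w)]\ket0,\qquad F^2\psi=2(1-\kappa)(2-\kappa)\ket0 .
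\label{overlap}
\end{equation}
Thus $F^2\psi=F^2\psi'\neq0$. Two consequences follow.

First, \eqref{eig} has the exact solution with $\chi_1=\lambda(\psi-\psi')/\beta_1$ and $\chi_3=0$. As $\omega\to\infty$ it tends to the column $(E(\psi-\psi'),0,0,0)$.

Second, every solution $\chi'$ with the same energy has $\chi'_3=0$. To see this, take the scalar product of the last equation in \eqref{eig} with $\psi$. Since $\Lp(\mu)$ is Hermitian, \eqref{null} leaves $\beta_3\alpha\langle F^2\psi|\chi_3'\rangle=0$. The middle two equations then give $F^2\chi_1'=0$.

Suppose now that $Q$ is as in (II), and take $\chi'=\omega^{-p}Q\chi$. This vector solves \eqref{eig} and stays bounded as $\omega\to\infty$, so $\chi_2'\to0$. Applying $F^2$ to the $n=1$ component of $H\chi'=\lambda\chi'$, we get
\[
F^3\chi_0'=-\beta_2F^2E\chi_2'\to0 .
\]
But the couplings converge to distinct values, and continuity gives
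\[
\chi'_0\to R_1(1)E(\psi-\psi')=E(r\psi-r'\psi').
\]
In the limit $\kappa=-1$ and $h_\kappa=FE$. Hence $F^3\chi_0'\to\mu_0(-1)(r-r')F^2\psi\ne0$. This contradiction proves (II).

\section{Perturbations of the Gaudin Hamiltonian}
\label{sec:gaudin}

Let $h=FE=h_{-1}$, and let $\G$ be the commutative algebra generated by $Z_0$, the $C_j$ and the $R_j(-1)$. In this section we establish two facts.

\medskip\noindent
(a) \emph{An element of $\U_0$ that commutes with $h$ belongs to $\G$.}

\smallskip\noindent
(b) \emph{If $q\in\G$ and $[q,E^2F^2h]\in[h,\U_0]$, then the symbol of $q$ is a polynomial in the symbols of $h$, $Z_0$ and the $C_j$.}
\medskip

In the first two subsections the letters denote symbols, unless stated otherwise.

\subsection{Separation of variables}

We use the separated variables of Sklyanin \cite{Sklyanin}, in the hyperelliptic form described by Mumford \cite{Mumford}. Let $\Pi(x)=\prod_j(x-u_j)$ and
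\[
e(x)=\Pi(x)\sum_j\frac{g_je_j}{x-u_j},\quad
f(x)=\Pi(x)\sum_j\frac{g_jf_j}{x-u_j},\quad
z(x)=\Pi(x)\sum_j\frac{u_jz_j}{x-u_j}.
\]
The coefficients of these three polynomials are linear coordinates on $\mathbb C^{3N}$. Their leading coefficients are $E$, $F$ and $Z$. Comparing poles, one finds
\begin{equation}
P(x)\equiv z(x)^2+x\,e(x)f(x)=\Pi(x)^2\sum_j\left[\frac{u_j^2C_j}{(x-u_j)^2}+\frac{u_jR_j}{x-u_j}\right],
\label{P}
\end{equation}
where $R_j$ is the symbol of \eqref{R}. The values $P(u_j)$ are fixed by the $C_j$, and $z(0)=-Z_0\Pi(0)$ fixes $P(0)$. Therefore
\[
P(x)=P_*(x)+x\Pi(x)\sum_{k=0}^{N-2}p_kx^k ,\qquad p_{N-2}=h,
\]
where $P_*$ has degree at most $N$ and depends only on $Z_0$ and the $C_j$. The $2N$ functions $Z_0,C_j,p_k$ generate the same algebra as $Z_0,C_j,R_j$. We call them \emph{the integrals}.

Fix generic values of the integrals. The curve $\Gamma:\ y^2=P(x)$ is smooth of genus $N-1$ and has one point at infinity. Let $x_1,\dots,x_{N-1}$ be the roots of $f(x)$ and put $y_a=z(x_a)$, so that $(x_a,y_a)\in\Gamma$. Conversely, $F$ and any $N-1$ points of $\Gamma$ with distinct nonzero $x_a$ determine $f(x)$ and
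\begin{equation}
z(x)=z(0)+x\sum_a\ell_a(x)\frac{y_a-z(0)}{x_a},\qquad e(x)=\frac{P(x)-z(x)^2}{xf(x)} .
\label{rec}
\end{equation}
Here $\ell_a(x)=\sum_k\ell_{a,k}x^k=\prod_{b\neq a}(x-x_b)/(x_a-x_b)$. In particular, the integrals are algebraically independent.

A polynomial that Poisson commutes with $Z_0$ is a polynomial in the coefficients of $f(x)/F$, $Fe(x)$ and $z(x)$. On a level set of the integrals it is thus a rational function on the symmetric power $\mathrm{Sym}^{N-1}\Gamma$. By \eqref{rec}, it can have poles only on three divisors:
\begin{enumerate}
\item one of the points is at infinity;
\item one of the points is $(0,-z(0))$;
\item two of the points are $(x,y)$ and $(x,-y)$.
\end{enumerate}

The elementary Poisson brackets give
\[
\{P(x),f(x')\}=2\Pi(x)\,\frac{xf(x)z(x')-x'z(x)f(x')}{x-x'} .
\]
Setting $x'=x_a$ we obtain $\{x_a,P(x)\}=2y_a\,x\Pi(x)\ell_a(x)$. Hence, for a polynomial $q$ in the integrals, the vector field $D_q=\{\,\cdot\,,q\}$ is
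\begin{equation}
D_qx_a=2y_a\sum_k\frac{\partial q}{\partial p_k}\,\ell_{a,k},\qquad\text{and in particular}\qquad
D_hx_a=\frac{2y_a}{\prod_{b\ne a}(x_a-x_b)} .
\label{flow}
\end{equation}
Near a generic point of the first divisor put $x_{N-1}=\zeta^{-2}$, so that $y_{N-1}=\sqrt h\,\zeta^{1-2N}[1+O(\zeta^2)]$. By \eqref{flow}, all $D_q$ are regular there, and
\begin{equation}
D_h\zeta=-\sqrt h+O(\zeta^2),\qquad D_hx_b=O(\zeta^2)\quad(b\le N-2).
\label{inf}
\end{equation}
So $D_h$ is transversal to the first divisor. By \eqref{flow} it is also regular and transversal at a generic point of the second.

\subsection{Polynomial commuting partners}

Let $q$ be a polynomial with $\{q,h\}=\{q,Z_0\}=0$. On a generic level set $q$ is constant along $D_h$, so it has no pole on a divisor to which $D_h$ is transversal. Only the third divisor remains. By the Jacobi inversion theorem for hyperelliptic curves \cite{Mumford}, the Abel map identifies the complement of that divisor with the Jacobian of $\Gamma$, minus a set of codimension at least two. Thus $q$ is regular on the whole Jacobian and is constant on the level set.

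Now fix one polynomial $f(x)$ with $N-1$ distinct nonzero roots. Through \eqref{rec}, $q$ becomes a polynomial in the integrals and in $y_a=\pm\sqrt{P(x_a)}$. Its average over all signs is a polynomial in the integrals alone. This average equals $q$ on generic level sets, and therefore everywhere.

We return to operators. If $q\in\U_0$ commutes with $h$, then by the above its symbol is the symbol of an element of $\G$. Subtracting that element lowers the degree, and induction proves (a).

\subsection{Integrable and nonintegrable perturbations}

For $V\in\U_0$, write $V\sim0$ if $[q,V]\in[h,\U_0]$ for every $q\in\G$. This is the condition for the partners of $h$ to survive the perturbation $V$ to first order. It is enough to test it on $q=R_j(-1)$. Such $V$ form a linear space that contains $\G$ and $[h,\U_0]$, and this space is closed under multiplication by $\G$ on either side.

Differentiating $[R_j(\kappa),h_\kappa]=0$ with respect to $\kappa$ gives $Z\sim0$. Differentiating it along $\delta g_j=g_j^3$ gives $F_3E+FE_3=W-2Z_4\sim0$. The second identity in \eqref{sums} then gives $Z^2\sim-Z_4$. By \eqref{comm},
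\[
2E_3F=W+2Z_4+[Z,h]\sim4Z_4 ,
\]
and consequently
\begin{equation}
E^2F^2=(h+2Z)^2+2Z(h+2Z)-2E_3F\sim 8Z^2-4Z_4\sim-12Z_4 .
\label{twelve}
\end{equation}

The hypothesis of (b) therefore says that $[q,Z_4]h=[h,X]$ for some $X\in\U_0$. Choose $X$ of least degree. If $\deg X>\deg q+1$, the symbol of $X$ Poisson commutes with that of $h$. We could then lower the degree of $X$ by subtracting an element of $\G$. So $\deg X\le \deg q+1$, and passing to symbols we obtain
\begin{equation}
h\,D_qZ_4=D_hX
\label{coh}
\end{equation}
for some polynomial $X$ that Poisson commutes with $Z_0$.

We examine \eqref{coh} near a generic point of the first divisor. Let $\tau$ be the time along $D_h$, counted from the divisor. From \eqref{rec} and \eqref{inf},
\[
z(x)=-\frac{x}{\tau}\prod_{b\le N-2}(x-x_b)+O(1).
\]
Since $z(x)/\Pi(x)=Z/x+Z_4/x^2+\dots$ at large $x$, it follows that
\[
Z_4=\frac{\rho}{\tau}+\text{regular},\qquad\rho=\sum_{b\le N-2}x_b-\sum_ju_j+O(\tau^2),
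\]
where $\rho$ is chosen to be constant along $D_h$.

The fields $D_q$ and $D_h$ commute, so $D_q\rho$ and $D_q\tau$ are constant along $D_h$ as well. The residue of $D_qZ_4$ at $\tau=0$ is therefore $D_q\rho$. The right-hand side of \eqref{coh} is the $\tau$-derivative of a meromorphic function and has no residue. Thus, on the divisor,
\[
0=D_q\rho=2\sum_{b\le N-2}y_b\sum_{k\le N-3}\frac{\partial q}{\partial p_k}\,\tilde\ell_{b,k} .
\]
Here $\tilde\ell_b=\lim_{\zeta\to0}\ell_b$ are the Lagrange polynomials for the nodes $x_1,\dots,x_{N-2}$.

The signs of the $y_b$ can be changed independently without leaving the level set, so each term of the sum over $b$ vanishes. The $\tilde\ell_b$ span all polynomials of degree at most $N-3$. Hence $\partial q/\partial p_k=0$ for $k\le N-3$, and the symbol of $q$ depends only on $p_{N-2}=h$, $Z_0$ and the $C_j$. This proves (b).

\section{XX central spin model}
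\label{sec:xx}

We now prove (I). We first show that, on the lowest band, any partner is a formal function of $H$, $M$ and the scalars. We then show that this restriction loses no information, and count.

\subsection{Lowest band}

There is a unique column $\Psi$ of power series in $1/\omega$ with coefficients in $\U$ such that $\Psi_0=1$, $\Psi_n=O(1/\omega)$ for $n\geq1$, and
\[
H\Psi=\Psi H_*,\qquad H_*=\beta_1E\Psi_1 .
\]
It is found order by order from
\begin{equation}
n\omega\Psi_n=\Psi_nH_*-F\Psi_{n-1}-\beta_{n+1}E\Psi_{n+1},\qquad n\ge1 .
\label{recur}
\end{equation}
The component $\Psi_n$ lowers $Z_0$ by $n$ and equals $\omega^{-n}$ times a series in $\ve=\omega^{-2}$.

For a commuting partner $Q$ put $Q_*=(Q\Psi)_0$. This is a Laurent series in $1/\omega$ with coefficients in $\U_0$. We claim that
\begin{equation}
Q\Psi=\Psi Q_*,\qquad[Q_*,H_*]=0 .
\label{star}
\end{equation}
Indeed, $Y=Q\Psi-\Psi Q_*$ satisfies $Y_0=0$ and $HY-YH_*=\Psi[Q_*,H_*]$. The component $n=0$ gives $[Q_*,H_*]=\beta_1EY_1$. The other components give
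\[
n\omega Y_n=Y_nH_*-FY_{n-1}-\beta_{n+1}EY_{n+1}+\beta_1\Psi_nEY_1 .
\]
The highest power of $\omega$ on the left has no counterpart on the right. Hence $Y=0$.

Write $\Psi_1=-\tilde F/\omega$, so that $\tilde F=F+O(\ve)$ and $H_*=-\beta_1E\tilde F/\omega$. It is convenient to reverse the two factors and work with
\[
K=\tilde FE=h+O(\ve).
\]
By \eqref{star}, the series $\tilde FQ_*E$ commutes with $K$. From \eqref{recur} we find
\begin{gather*}
\Psi_3=-\frac{\ve}{6\omega}F^2\tilde F+O(\omega^{-5}),\qquad
\Psi_2=\frac\ve2F\tilde F+\ve^2\Big(\frac{\beta_3}{12}EF^2\tilde F-\frac{\beta_1}{4}FK\tilde F\Big)+O(\ve^3),\\
\tilde F=F+\beta_2E\Psi_2-\ve\beta_1K\tilde F .
\end{gather*}
For a series $A(\mu)=\sum_rA_r\mu^r$ with operator coefficients, let $A(K)=\sum_rA_rK^r$. Multiplying the last equation by $E$ on the right gives
\begin{equation}
\Lp(K)+\ve^2\frac{\beta_2\beta_3}{12}E^2F^2K=O(\ve^3),
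\label{K}
\end{equation}
with $\Lp$ as in \eqref{pencil}. Let $K^\circ$ be the unique power series in $\ve$ with $\Lp(K^\circ)=0$. Then
\begin{equation}
K=K^\circ+\ve^2\frac{\beta_2\beta_3}{12}E^2F^2h+O(\ve^3).
\label{KK}
\end{equation}

\subsection{Formal commuting partners}

The series $K^\circ$ describes the model truncated to three levels, and it retains all the Gaudin charges. To see this, let $R(\mu)=R_j(\kappa)$ with $\kappa=\kappa(\mu)$ from \eqref{pencil}, and put $R_j^\circ=R(K^\circ)=R_j(-1)+O(\ve)$. We have $\Lp(\mu)R(\mu)=R(\mu)\Lp(\mu)$. Substituting $K^\circ$ for $\mu$ on the right of all coefficients gives $\sum_r\Lp_rR_j^\circ(K^\circ)^r=0$. Subtracting $\Lp(K^\circ)R_j^\circ=0$, we get
\[
\sum_{r\ge1}\Lp_r\,[R_j^\circ,(K^\circ)^r]=0 .
\]
Since $\Lp_1=-1+O(\ve)$ and $\Lp_r=O(\ve)$ for $r\ge2$, the commutator $[R_j^\circ,K^\circ]$ vanishes order by order. Thus every $q\in\G$ extends to a series $q^\circ=q+O(\ve)$ that commutes with $K^\circ$.

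Now let $q=q_0+\ve q_1+\dots$ be any series with coefficients in $\U_0$ that commutes with $K$. By (a), $q_0\in\G$. By \eqref{KK}, the difference $q-q_0^\circ=\ve q_1'+\dots$ commutes with $K$ up to $O(\ve^2)$, so $q_1'\in\G$ as well. Write $q-q_0^\circ-\ve(q_1')^\circ=\ve^2q_2'+\dots$. At order $\ve^2$ the equation $[K,q]=0$ becomes
\[
[h,q_2']=\frac{\beta_2\beta_3}{12}\,[q_0,E^2F^2h].
\]
For $s\ge3/2$ the coefficient is nonzero and (b) applies.

We can therefore lower the degree of $q_0$ by subtracting from $q$ a polynomial in $K$, $Z_0$ and the $C_j$. After finitely many such steps $q_0=0$. We then divide by $\ve$ and repeat. It follows that $q$ is a series in $\ve$ whose coefficients are polynomials in $K$, $Z_0$ and the $C_j$.

Apply this separately to the even and odd powers of $\omega$ in $\tilde FQ_*E$. Multiply the result by $E$ on the left and by $\tilde F$ on the right. Use $EK=(E\tilde F)E$ and $EZ_0=(Z_0-1)E$, and cancel one factor $E\tilde F$. We conclude that for every commuting partner
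\begin{equation}
Q_*H_*=\sum_{r\ge r_0}\omega^{-r}\,\pi_r(\omega H_*,Z_0,C_1,\dots,C_N),
\label{formal}
\end{equation}
where the $\pi_r$ are polynomials.

\subsection{Large bath spins}

To extract a bound from \eqref{formal} we use the Dyson-Maleev representation \cite{Dyson},
\[
e_j=b_j^\dagger,\qquad z_j=b_j^\dagger b_j-\Lambda_j/2,\qquad f_j=(\Lambda_j-b_j^\dagger b_j)b_j .
\]
The $\Lambda_j$ are indeterminates, and $C_j=\Lambda_j(\Lambda_j+2)/4$. The basis \eqref{basis} remains linearly independent over the polynomials in the $\Lambda_j$.

Assign the weights $1,-1,2,1$ to $b_j^\dagger,b_j,\Lambda_j,\omega$. A superscript $0$ will denote the part of highest weight. Thus $F^0=\sum_jg_j\Lambda_jb_j$, and we define
\[
\sigma=[F^0,E]=\sum_ju_j\Lambda_j,\qquad\nu=EF^0/\sigma,\qquad\Nb=\sum_jb_j^\dagger b_j=Z_0+\tfrac12\sum_j\Lambda_j .
\]
Over the field $\mathbb C(\Lambda)$, the operators $E$ and $F^0/\sigma$ create and annihilate one boson mode with occupation number $\nu$. The operator $\Nb-\nu$ counts the quanta in the other $N-1$ modes. Consequently each polynomial in the bosons has a unique expansion
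\begin{equation}
\sum_iO_i\,t_i(\nu),
\label{expand}
\end{equation}
where the $t_i$ are polynomials and $\{O_i\}$ is a fixed list that includes the powers of $\Nb-\nu$. For the $O_i$ take powers of $E$ or of $F^0$, multiplied by the elements of a suitable basis of operators on the other modes.

The column $\Psi$ has weight at most zero, and its weight-zero part solves \eqref{recur} with $F$ replaced by $F^0$. Since $\nu F^0=F^0(\nu-1)$, this part has the form $\Psi_n^0=(F^0)^n\phi_n(\nu)$. Here $\phi_0=1$, $H_*^0=\lambda(\nu)$, and
\begin{equation}
n\omega\phi_n+\phi_{n-1}+\gamma_{n+1}\phi_{n+1}=\lambda\phi_n,\qquad\gamma_n=\beta_n\sigma(\nu-n+1).
\label{jacobi}
\end{equation}

We need the following fact: \emph{the series $\phi_0,\dots,\phi_{2s}$ are linearly independent over $\mathbb C(\Lambda,\omega,\nu)$.} By \eqref{jacobi}, $\phi_n$ is a polynomial in $\lambda$ of degree exactly $n$ over this field. So it is enough to show that the characteristic polynomial of the tridiagonal matrix in \eqref{jacobi} is irreducible. Its roots are
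\[
\lambda_n=n\omega+\frac{\gamma_n-\gamma_{n+1}}{\omega}+O(\omega^{-3}),\qquad\lambda_0=\lambda .
\]
Suppose that $\lambda_r$ is the first root missing from the minimal polynomial of $\lambda_0$. By Gauss's lemma, monic factors of the characteristic polynomial have polynomial coefficients. Set $\nu=r$. Then $\gamma_{r+1}=0$, and a block with roots $\lambda_0,\dots,\lambda_r$ splits off. Its common factor with the specialized minimal polynomial has the roots $\lambda_0,\dots,\lambda_{r-1}$. Their sum must be polynomial in $\omega$, yet it contains the term $-\gamma_r/\omega=-\beta_r\sigma/\omega\neq0$. This contradiction proves the claim.

\subsection{Number of commuting partners}

Let $\mathcal M$ be the module over $\mathbb C[\omega,\Lambda]$ spanned by the partners of order at most $k$. Its rank is the number that we wish to bound. It lies in a graded free module of finite rank. The highest-weight parts of its elements span a module $\mathcal M^0$ of the same rank. Indeed, $\mathcal M$ and $\mathcal M^0$ have equal dimensions in weights up to $w$ for every $w$, and the growth of this dimension determines the rank.

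Let $Q\in\mathcal M$ have weight $w$, and let $Q_{mn}$ be its blocks. The weight-$w$ part of \eqref{star} reads
\[
Q^0\Psi^0=\Psi^0\sum_nT_n\phi_n(\nu),\qquad T_n=Q^0_{0n}(F^0)^n .
\]
If all $T_n$ vanish, then $\sum_nQ^0_{mn}(F^0)^n\phi_n(\nu)=0$ for every $m$. Expanding as in \eqref{expand} and using the independence of the $\phi_n$, we get $Q^0=0$. Hence $Q^0\mapsto(T_0,\dots,T_{2s})$ is an injective linear map on $\mathcal M^0$.

Next we use \eqref{formal}, which holds on $\mathcal M$ by linearity. Rewrite the $\pi_r$ as polynomials in $\omega H_*$, $\Nb$ and the $\Lambda_j$, whose weights are $2$, $0$ and $2$. The left-hand side has weight at most $w+1$.

No monomial on the right can have a larger weight. Otherwise take the least $r$ for which one does. The part of highest weight in the coefficient of $\omega^{-r}$ is then a nonzero polynomial in $\sigma\nu$, $\Nb$ and the $\Lambda_j$. It cannot vanish, because these quantities are algebraically independent for $N\ge2$.

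The part of weight $w+1$ of \eqref{formal} therefore shows that
\[
\sum_nT_n\,\phi_n(\nu)\,\lambda(\nu)
\]
is a series in $1/\omega$ whose coefficients are polynomials in $\nu$ and $\Nb$ over $\mathbb C(\Lambda)$. Expand the $T_n$ as in \eqref{expand}. Since $\lambda\ne0$ and the $\phi_n$ are independent, only those $O_i$ that are powers of $\Nb-\nu$ can occur. So each $T_n$ is a polynomial in $\nu$ and $\Nb$ over $\mathbb C(\Lambda,\omega)$.

Every spin operator contains at most one creation operator, and $F^0$ contains none. Hence a normally ordered term of $T_n$ contains at most $k$ of them, and the degree of $T_n$ in $\nu$ and $\Nb$ is at most $k$. There are $(k+1)(k+2)/2$ monomials of such degree and $2s+1$ values of $n$. This gives the bound \eqref{bound}.

If $Q$ is a partner of order at most $k$, the $(m+1)^3$ partners $Q^aH^bM^c$ with $0\le a,b,c\le m$ have order at most $(k+2)m$. For large $m$ their number exceeds $d((k+2)m)$, so they satisfy a linear relation over the scalars. The relation involves $Q$. Otherwise, acting on $\Psi$ and taking the leading term in $1/\omega$, we would obtain a relation between $EF$, $Z_0$ and the $C_j$, whose symbols are independent. This completes the proof of (I).

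It remains to pass to finite matrices. In the basis \eqref{basis}, the conditions $[Q,H]=[Q,M]=0$ on an operator of order at most $k$ form a finite linear system with scalar coefficients. The system involves only basis elements of degree at most $k+1$, and these stay linearly independent as matrices when all $2s_j>k$. Take a nonzero minor of maximal size. Whenever it does not vanish at the given $\omega$ and $C_j=s_j(s_j+1)$, the space of solutions has dimension at most $d(k)$.

\section{Tavis-Cummings model}
\label{sec:tc}

In this section we prove (III). Give $a$ and $a^\dagger$ degree one and the spin operators degree two. The symbol of $H_{TC}$ is then $H_0=aE+\bar aF$, which contains neither $\omega$ nor the $\Delta_j$. The symbol of $M$ is $a\bar a+Z_0$, and $\{a,\bar a\}=1$. It suffices to show that \emph{a polynomial $q$ with $\{q,H_0\}=\{q,M\}=0$ is a polynomial in $H_0$, $M$ and the $C_j$.} Statement (III) then follows by subtraction and induction on the degree.

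Write $a=re^{i\vartheta}$, $\bar a=re^{-i\vartheta}$, and absorb the phase by the substitution $e^{i\vartheta}e_j\to e_j$, $e^{-i\vartheta}f_j\to f_j$. The new spins have the same Poisson brackets and commute with $M$. Put
\[
n=r^2=M-Z_0,\qquad\xi_j=\frac{e_j+f_j}{2},\qquad w_j^\pm=z_j\pm\frac{e_j-f_j}{2},\qquad X=\sum_jg_j\xi_j .
\]
Then $H_0=2rX$ and $C_j=\xi_j^2+w_j^+w_j^-$. The derivation $D=\{\,\cdot\,,X\}$ annihilates $M$ and the $\xi_j$, while $Dw_j^\pm=\pm g_jw_j^\pm$. Along its trajectories
\begin{equation}
n(\tau)=M-\frac12\sum_j\left(w_j^+e^{g_j\tau}+w_j^-e^{-g_j\tau}\right).
\label{n}
\end{equation}

We have $q=q^++rq^-$, where $q^\pm$ are polynomials in $M,\xi_j,w_j^\pm$. The condition $\{q,H_0\}=0$ becomes
\begin{equation}
2n\,Dq+X\{q,n\}=0,
\label{tceq}
\end{equation}
and it holds for $q^+$ and $rq^-$ separately. On $X=0$ it implies that $n(q^-)^2$ is constant along the trajectories. For sums of exponentials, the difference between the largest and smallest exponents adds under multiplication. For \eqref{n} this difference is generically positive. Hence $q^-=0$ on $X=0$.

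Similarly $Dq^+=0$ on $X=0$. Decomposing $q^+$ into eigenvectors of $D$, we can write $q^+=q_0+Xq_1$ with polynomials $q_0,q_1$ and $Dq_0=0$. Substitute this into \eqref{tceq}, divide by $X$ and set $X=0$. The result is
\begin{equation}
2n\,Dq_1-q_1Dn+\{q_0,n\}=0 .
\label{tcfirst}
\end{equation}
By the Jacobi identity, $\{q_0,w_j^\pm\}$ is an eigenvector of $D$ with eigenvalue $\pm g_j$. So along a trajectory the last term contains only the exponents $\pm g_j$.

The exponents of $q_1(\tau)$ are integer combinations of the $g_j$. Suppose that the largest one, $\mu$, is positive. On a generic trajectory the coefficient of $e^{(\mu+g_N)\tau}$ in \eqref{tcfirst} is a nonzero multiple of $2\mu-g_N$. This is impossible by our assumption on the couplings. In the same way the smallest exponent cannot be negative. Thus $q_1$ is constant along trajectories.

The exponents $\pm g_j$ are distinct, so \eqref{tcfirst} now gives $\{q_0,w_j^\pm\}=q_1Dw_j^\pm$. Equivalently, $\{q^+,w_j^\pm\}=0$ on $X=0$. Since $\{q^+,C_j\}=0$, and $\xi_j$ does not vanish identically on $X=0$ for $N\ge2$, we also have $\{q^+,\xi_j\}=0$ there.

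The Hamiltonian vector field of $q^+$ therefore vanishes on $X=0$. For fixed $M$ and nonzero $C_j$, the set where $X=0$ and all $w_j^+w_j^-\neq0$ is connected, so $q^+$ is constant on it. Evaluating at $\xi_j=0$, $w_j^-=1$, $w_j^+=C_j$ shows that the constant is a polynomial $\pi(M,C_1,\dots,C_N)$.

In the original variables, $q-\pi$ vanishes on the hypersurface $H_0=0$. Since $H_0$ is irreducible, $q-\pi=H_0q'$, where $q'$ again Poisson commutes with $H_0$ and $M$ and has lower degree. Induction completes the proof of (III).

\section{Discussion}

We have found that the XX central spin model has an extensive family of polynomial commuting partners precisely when $s\le1$. The reason is visible in Eq.~\eqref{KK}. With at most three levels of the central spin in play, the problem reduces to a Gaudin Hamiltonian whose field depends on the energy. This covers $s=1/2$, $s=1$, and the sectors with at most two excitations for any $s$. A fourth level adds the term $E^2F^2h$, which by Eq.~\eqref{twelve} acts like a field proportional to $g_j^4$ on the bath spins. No Gaudin charge other than the trivial ones survives such a field. So the descent to higher spin that works in a classical field \cite{PY} stops at $s=1$ when the field is a quantum bath.

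Our results are consistent with the integrability of the second-order effective Hamiltonian found in \cite{Tang}, because the obstruction first appears in sixth order in the couplings. This weakness may also explain why the numerical tests looked integrable. That explanation is only a suggestion, as we have proved nothing about level statistics.

Several questions remain. For small bath spins, statement (II) excludes continuations of the Gaudin charges, but we have not proved the bound \eqref{bound} for them. The bound may also fail at exceptional detunings. For instance, at $\omega=0$ and integer $s$ the spectrum has a large additional degeneracy at zero energy. We have shown that each partner is algebraic over $H$, $M$ and the scalars, and we expect that it is in fact a polynomial in them. Finally, our argument for the Tavis-Cummings model leaves open resonant couplings such as $g_2=2g_1$ for two spins. It would be interesting to know whether an isolated integrable case occurs there.

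\end{document}
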